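# A short proof that every finite distributive lattice is the homomorphism lattice of a quasi-primal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davey, Gray and Pitkethly proved that every finite distributive lattice is the homomorphism lattice induced by a quasi-primal algebra. We give a short, self-contained proof. A single recursive formula for one binary operation replaces their covering-tree construction. The resulting algebras have two basic operations, whatever the lattice.

## 1. Introduction

All algebras and subalgebras are non-empty, and the empty product is a one-element algebra. Write $B\to C$ if there is a homomorphism from $B$ to $C$. For a finite algebra $Q$, this relation quasi-orders the finite members of the variety $\operatorname{Var}(Q)$ generated by $Q$. Identifying $B$ and $C$ when $B\to C\to B$ gives the *homomorphism lattice* $\mathbf L_Q$.

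A finite algebra is *quasi-primal* if the ternary discriminator $\tau$ is one of its term functions. Here $\tau(x,y,z)=z$ if $x=y$, and $\tau(x,y,z)=x$ otherwise.

**Theorem.** *For every finite distributive lattice $\mathbf L$ there is a quasi-primal algebra $Q$ with $\mathbf L_Q\cong\mathbf L$. Moreover, $Q$ can be chosen with just two basic operations, one binary and one quaternary.*

### Previous work

The first sentence is the main theorem of Davey, Gray and Pitkethly [5, Theorem 4.1]. Theirs is the only earlier proof I know. It writes $\mathbf L$ as the lattice of down-sets of a poset $P$ and has three parts.

1. It describes $\mathbf L_Q$ in terms of the subalgebras of $Q$, using two theorems of Pixley [6] and Jónsson's Lemma.
2. It develops the properties of covering maps and of the covering forest of a poset, a construction due to Behncke and Leptin [1].
3. Adapting a method of Birkhoff and Frink [4], it builds $Q$ on the covering tree of an enlargement of $P$. The operations are a semilattice join, two families of unary operations, a further binary operation and the discriminator. It then determines the subalgebras, decides which are isomorphic, and compares two quotient maps from the tree.

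The number of operations in that construction grows with $P$.

### What is new

Formula (1) and the one-paragraph proof of Lemma 1 replace parts 2 and 3 entirely. We build one algebra for each point of $P$, out of copies of the algebras for the points below it. The isomorphisms we need then hold by definition. Unwanted isomorphisms are excluded because different points receive algebras of different sizes. No operations are needed to label the points, so the signature is fixed.

Three ideas are retained from [5]: realising $P$ by subalgebras, including a one-element subalgebra, and taking products over up-sets. A cyclic shift that forces a subalgebra to be the whole algebra also appears there, at the top of the tree.

Lemma 2 is classical in substance (see Pixley [6] and Werner [7]). We prove it directly, so the argument uses no result from [5] and no structure theory of quasi-primal algebras. The only outside facts used are the following two textbook results of Birkhoff.

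**(B1)** Every finite distributive lattice is isomorphic to the lattice of down-sets of a finite, possibly empty, poset $P$ [3]. Taking complements, it is isomorphic to the lattice of up-sets of $P$ ordered by $\supseteq$.

**(B2)** If $Q$ is finite, every finite member of $\operatorname{Var}(Q)$ is a homomorphic image of a subalgebra of a finite power of $Q$. Indeed, the free algebra on $m$ generators is a subalgebra of $Q^{Q^m}$ [2].

## 2. The construction

From now on, all algebras have a binary operation $\cdot$ and a quaternary operation $s$. Call an algebra a *switch algebra* if $s$ is the usual switching function
$$
s(x,y,u,v)=\begin{cases}u&\text{if }x=y,\\ v&\text{if }x\ne y.\end{cases}
$$
A finite switch algebra is quasi-primal, since $\tau(x,y,z)=s(x,y,z,x)$. Every subset of a switch algebra is closed under $s$, and every injection between switch algebras preserves $s$.

Given $\mathbf L$, take a poset $(P,\preceq)$ as in (B1). Label it as $P=\{1,\dots,n\}$ so that $i\prec j$ implies $i<j$. Adjoin a point $0$ incomparable with every point of $P$, and then a greatest element $n+1$.

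For $j=0,1,\dots,n+1$ in turn, we define a switch algebra $A_j$ on the set $\{0,1,\dots,2^j-1\}$. Its *blocks* are the pairwise disjoint intervals
$$
\{2^i,\dots,2^{i+1}-1\}\qquad(i\prec j).
$$
Make the block indexed by $i$ a copy of $A_i$ via $x\mapsto 2^i+x$, and put
$$
x\cdot y=\begin{cases}
\text{their product in that copy}&\text{if $x$ and $y$ lie in a common block},\\
y+1 \pmod{2^j}&\text{otherwise.}
\end{cases}\tag{1}
$$

The algebra for the theorem is $Q=A_{n+1}$. Note that $A_0$ has one element.

**Lemma 1.** *Up to isomorphism, the subalgebras of $A_j$ are exactly the $A_i$ with $i\preceq j$. In particular, $A_i$ embeds in $A_j$ if and only if $i\preceq j$.*

*Proof.* Each $A_i$ with $i\preceq j$ occurs, as a block or as $A_j$ itself. Conversely, let $S$ be a subalgebra of $A_j$. If $S$ lies in the block indexed by $k\prec j$, then by induction on $j$ we have $S\cong A_i$ for some $i\preceq k\prec j$. Suppose instead that $S$ lies in no block. For each $y\in S$ there is then an $x\in S$ such that no block contains both $x$ and $y$ (take $x=y$ if $y$ is in no block). Hence $S$ contains $x\cdot y=y+1 \pmod{2^j}$ for every $y\in S$, and so $S=A_j$. The last assertion follows because the $A_i$ have pairwise different sizes. ∎

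## 3. Homomorphic images of subalgebras of products

Operations in a product act coordinatewise, and $\pi_i$ denotes the $i$th projection.

**Lemma 2.** *Let $S$ be a subalgebra of a product of finitely many switch algebras, and let $h\colon S\to B$ be a surjective homomorphism. Then*
$$
B\cong\prod_{i\in I}\pi_i(S)
$$
*for some set $I$ of coordinates. If $B$ is itself a switch algebra, we may take $|I|\le1$.*

*Proof.* Choose a minimal set $I$ such that $h(x)$ depends only on the coordinates of $x$ in $I$. Replacing $S$ by its projection to these coordinates, and $h$ by the induced homomorphism, we may assume that there are no other coordinates. By minimality, for each $i\in I$ there are $a^i,b^i\in S$ that differ only in coordinate $i$ and satisfy $h(a^i)\ne h(b^i)$.

*The map $h$ is injective.* If $x,y\in S$ and $x_i\neq y_i$, then
$$
s(x,x,a^i,b^i)=a^i\qquad\text{and}\qquad s(x,y,a^i,b^i)=b^i .
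$$
So $h(x)=h(y)$ would force $h(a^i)=h(b^i)$. Thus $B\cong S$.

*The algebra $S$ is the full product.* For all $x,y\in S$ and $i\in I$,
$$
s(a^i,b^i,x,y)\ \text{ is $x$ with its $i$th coordinate replaced by $y_i$.}\tag{2}
$$
Changing one coordinate at a time gives $S=\prod_{i\in I}\pi_i(S)$.

Finally, if $I$ contains distinct $i$ and $j$, then (2) gives $s(a^i,b^i,a^j,b^j)=a^j\neq b^j$, although $a^i\ne b^i$. In that case $S$ is not a switch algebra, and hence neither is $B$. ∎

## 4. Proof of the theorem

The algebra $Q=A_{n+1}$ is a finite switch algebra, so it is quasi-primal and has the stated signature. By Lemma 1, its subalgebras are $A_0,\dots,A_{n+1}$ up to isomorphism.

For each finite $B\in\operatorname{Var}(Q)$, put
$$
U(B)=\{p\in P: B\to A_p\}.
$$
This is an up-set of $P$, by Lemma 1. The following two claims show that $U$ induces an order isomorphism, and hence a lattice isomorphism, from $\mathbf L_Q$ onto the up-sets of $P$ ordered by $\supseteq$. By the choice of $P$, this gives $\mathbf L_Q\cong\mathbf L$.

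**Claim 1.** *For finite $B,C\in\operatorname{Var}(Q)$, we have $B\to C$ if and only if $U(B)\supseteq U(C)$.*

The forward implication follows by composing homomorphisms. Conversely, suppose $U(B)\supseteq U(C)$. By (B2) and Lemma 2, $C$ is isomorphic to a finite product of algebras $A_j$, so it suffices to map $B$ to each factor. If the factor is $A_p$ with $p\in P$, the projection shows that $p\in U(C)\subseteq U(B)$, so $B\to A_p$. If the factor is $A_0$ or $A_{n+1}$, it has a one-element subalgebra, so $B$ maps to it by a constant homomorphism.

**Claim 2.** *Every up-set $V$ of $P$ equals $U(B)$ for some finite $B\in\operatorname{Var}(Q)$.*

Take $B=\prod_{p\in V}A_p$. The projections show that $V\subseteq U(B)$. Conversely, let $q\in P$ and let $h\colon B\to A_q$ be a homomorphism. Its image is a subalgebra of $A_q$, and so is a switch algebra. By Lemma 2, the image either has one element or is isomorphic to $A_p$ for some $p\in V$. Thus $A_p$ embeds in $A_q$ for some $p\in V\cup\{0\}$, and Lemma 1 gives $p\preceq q$. Since $0\not\preceq q$, we have $p\in V$, and therefore $q\in V$.

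This completes the proof. ∎

## 5. Remarks

**Algebras without one-element subalgebras.** It is observed in [5, §2] that $\mathbf L_Q$ has a join-irreducible top whenever $Q$ is quasi-primal and has no one-element subalgebra. Our construction shows that every finite distributive lattice with a join-irreducible top arises from such a $Q$. In this case $n$ is the greatest element of $P$, and we take $Q=A_n$. Its subalgebras are, up to isomorphism, exactly the $A_p$ with $p\in P$. None of these has one element, and Claims 1 and 2 hold with the same proofs.

**Size.** The algebra $A_{n+1}$ has $2^{n+1}$ elements, where $n$ is the number of join-irreducible elements of $\mathbf L$. Powers of two were chosen for convenience. For some lattices, such as long chains, the algebra in [5] is smaller.
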